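\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problemone}{Problem 1}
\newtheorem*{problemtwo}{Problem 2}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{}
\newtheorem*{exampleU}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
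\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}

\title[Hom-stacks of higher differentiable stacks]
{Whitney extension and Hom-stacks:\\ higher differentiable stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the smooth maps from a compact separated differentiable $m$-stack to an arbitrary differentiable $n$-stack form a Fr\'echet $n$-stack, for all $m$ and $n$. Consequently the automorphisms of such a source form a Fr\'echet--Lie $(m+1)$-group, and homotopy fixed points of compact higher Lie groups on differentiable $n$-stacks are differentiable $n$-stacks. Charts are assembled from closed pieces of the source, restriction to which is a submersion because of Whitney extension operators. Isotropy in the source is handled by a Bochner linearisation theorem for higher stacks, proved by nonlinear averaging.
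\end{abstract}

\maketitle

\section{Introduction}

The smooth maps from a compact manifold to a manifold form a Fr\'echet manifold, whose charts come from an exponential map on the target \cite{Michor}. When source or target have isotropy, the maps form a stack $\Map(\cX,\cY)$, the \emph{Hom-stack}, whose $T$-points are the morphisms $T\times\cX\to\cY$. Whether it has charts is then a real question. For orbifolds, charts were constructed by Chen \cite{Chen} and, most recently, by Sugimoto \cite{Sugimoto}. Roberts and Vozzo treated loops in the stack of any Lie groupoid \cite{RV1} and announced the case of any compact manifold as source \cite{RV2}. The extension theorem needed there was supplied by Roberts and Schmeding \cite{RS}. Steffens \cite{Steffens} allows families of compact manifolds as sources, with targets fibred in manifolds.

More is known in neighbouring subjects. Noohi constructed Hom-stacks of topological stacks \cite{Noohi}. In algebraic geometry there are representability theorems for stacky sources \cite{Olsson,HR} and for higher targets \cite{TV}, whose deformation-theoretic methods do not produce Fr\'echet charts. For \emph{higher} differentiable stacks, which are the targets of higher gauge theory, Hom-stacks have been studied infinitesimally \cite{BMNS}, and smooth structures are known in special situations such as gauge $2$-groups \cite{Wockel}. We know of no general answer to the following question for any $n\ge2$.

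\begin{problemone}
Let $M$ be a compact manifold and $\cY$ a differentiable $n$-stack, for instance the stack of a Lie $n$-groupoid. Is $\Map(M,\cY)$ an $n$-stack with an atlas of Fr\'echet manifolds?
\end{problemone}

\begin{exampleU}
Let $\cY$ be the classifying stack of a weak Lie $2$-group, such as the finite-dimensional string group of \cite{SP}. Then $\Map(M,\cY)$ is the moduli $2$-stack of principal $2$-bundles on $M$. The target has no exponential map in the usual sense. One can describe maps by cocycles on a cover, but the cocycle equations are not independent, and there is no implicit function theorem in Fr\'echet spaces with which to solve them.
\end{exampleU}

To study symmetries of a higher stack one has to admit it as a source as well.

\begin{problemtwo}
For which differentiable $m$-stacks $\cX$ is $\Map(\cX,\cY)$ a Fr\'echet $n$-stack for every differentiable $n$-stack $\cY$? Is $\Aut(\cX)$ then a higher Fr\'echet--Lie group?
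\end{problemtwo}

\begin{exampleU}
For $\cX=BG$, the Hom-stack is the homotopy fixed point stack of the trivial $G$-action on $\cY$. If $G=\mathbb{Z}$, it is the inertia stack, which is singular already for $\cY=[\R^2/SO(2)]$ (Example~\ref{ex:sing}). So compactness of the orbit space is not enough, and the isotropy of $\cX$ must be controlled too.
\end{exampleU}

\subsection*{Statement of results}

We use the recursive notion of a geometric $n$-stack \cite{Simpson,TV}. Its charts are finite-dimensional for a \emph{differentiable} $n$-stack, and open in Fr\'echet spaces for a \emph{Fr\'echet} $n$-stack (Definition~\ref{def:subm}). Problem~1 has a positive answer, even for infinite-dimensional targets.

\begin{thmA}
Let $M$ be a compact manifold, possibly with boundary, and let $\cY$ be a Fr\'echet $n$-stack. Then $\Map(M,\cY)$ is a Fr\'echet $n$-stack.
\end{thmA}

The idea we take from \cite{RS} is that a continuous linear Whitney extension operator makes restriction to a closed subset a submersion. Spaces of maps on closed pieces can then be glued by fibre products, a scheme which goes back to \cite{RV1,RV2}. We combine this with an induction on $n$, arranged so that extension is only ever applied to vector-valued functions.

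For Problem~2 we ask the source to be \emph{separated} (Definition~\ref{def:sep}). For $m=1$ this means that it is presented by a proper Lie groupoid, and for larger $m$ the same condition is imposed recursively on the stack of arrows. Compact separated stacks include classifying stacks of compact higher Lie groups and total spaces of higher circle gerbes over closed manifolds. Our main result is the following.

\begin{thmB}
Let $m,n\ge0$. If $\cX$ is a compact separated differentiable $m$-stack and $\cY$ is a differentiable $n$-stack, then $\Map(\cX,\cY)$ is a Fr\'echet $n$-stack. More generally, every $n$-submersion of finite type $\cY\to\cZ$ induces an $n$-submersion $\Map(\cX,\cY)\to\Map(\cX,\cZ)$.
\end{thmB}

The main new ingredient is Theorem~\ref{thm:bochner}, which gives linear charts at a fixed point of a compact group acting on an $n$-stack. It plays the role that the slice theorem of \cite{AHR} plays for algebraic $1$-stacks. Its proof uses Theorem~A, together with a quadratically convergent averaging process in the tradition of Grove--Karcher--Ruh \cite{GKR} and Zung \cite{Zung}.

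A \emph{Fr\'echet--Lie $(m+1)$-group} is a group object in stacks whose underlying stack is a Fr\'echet $m$-stack.

\begin{corC}
For a compact separated differentiable $m$-stack $\cX$, the stack $\Aut(\cX)$ is open in $\Map(\cX,\cX)$. Hence it is a Fr\'echet--Lie $(m+1)$-group.
\end{corC}

For orbifolds, Lie groups of diffeomorphisms were constructed in \cite{Schmeding}. If the source has only one point, the proof of Theorem~B stays in finite dimensions.

\begin{corD}
Let $\cG$ be a group object whose underlying stack is a compact separated differentiable stack. For every action of $\cG$ on a differentiable $n$-stack $\cY$, the homotopy fixed point stack $\cY^{h\cG}$ is a differentiable $n$-stack.
\end{corD}

For fixed loci of differentiable $1$-stacks, compare \cite{Parasporo}. Our results have some limits. We do not claim that the hypothesis of Theorem~B is necessary for each individual source. We do not know whether that theorem holds for Fr\'echet targets. We also do not compute the higher Lie algebra of $\Aut(\cX)$.

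Section~\ref{sec:prelim} fixes the language, and Section~\ref{sec:whitney} adapts the extension theory of \cite{RS} to the pieces into which we cut the source. Theorem~A is proved in Section~\ref{sec:A} and the linearisation theorem in Section~\ref{sec:bochner}. Section~\ref{sec:B} treats higher isotropy in the source and proves Theorem~B and its corollaries. The standard facts (C1)--(C3) on calculus and (T1)--(T5) on $\infty$-topoi are stated in Appendix~\ref{app}.

\section{Preliminaries and Notation}\label{sec:prelim}

We will test stacks on products of a Fr\'echet chart with a piece of the source. Our site must therefore contain both Fr\'echet spaces and corners.

\begin{setup}[Notation and conventions]
A \emph{domain} is an open subset of $F\times[0,\infty)^k$, where $F$ is a Fr\'echet space in a fixed universe. Smoothness is meant in Bastiani's sense, with all differentials extending continuously to the boundary, as in \cite{RS}. A \emph{stack} is a sheaf of spaces on the category of domains, with respect to open covers. Stacks form an $\infty$-topos $\bH$, in which all limits and colimits are taken. Manifolds, with or without corners, and realisations of simplicial manifolds are stacks. Restricting to finite-dimensional test manifolds recovers the customary stacks and their Hom-stacks.

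A \emph{point} of $\cY$ is a morphism $*\to\cY$. We write $|\cY|$ for the set of equivalence classes of points, with the finest topology making all maps from domains continuous. A morphism is an \emph{open embedding} if each of its base changes to a domain is the inclusion of an open subset. Open embeddings into $\cY$ correspond to open subsets of $|\cY|$. The base change of $\cY\to\cZ$ along $T\to\cZ$ is written $\cY_T\to T$. Integrals over compact groups use normalised Haar measure.
\end{setup}

\begin{definition}\label{def:subm}
A \emph{$(-1)$-submersion} is an open embedding. Let $n\ge0$.
\begin{enumerate}
\item An \emph{$n$-chart} of a stack $\cY$ over a domain $T$ is an $(n-1)$-submersion $U\to\cY$ over $T$, where $U$ is open in $T\times E$ for a Fr\'echet space $E$.
\item A morphism $\cY\to\cZ$ is an \emph{$n$-submersion} if, for every domain $T\to\cZ$, each point of $\cY_T$ lifts to an $n$-chart over $T$.
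\end{enumerate}
We call $n$ the \emph{level}. Submersions \emph{of finite type} are defined by the same recursion with all spaces $E$ finite-dimensional. A stack $\cY$ is a \emph{Fr\'echet $n$-stack} if $\cY\to*$ is an $n$-submersion, and a \emph{differentiable $n$-stack} if it is one of finite type.
\end{definition}

Thus $0$-stacks are manifolds, not necessarily Hausdorff, and a $0$-submersion between them is a map which is locally a projection. Likewise $1$-stacks come from Lie groupoids whose arrow manifold need not be Hausdorff; this corresponds to the weak presentations of \cite{RV2}. A Lie $n$-groupoid presents a differentiable $n$-stack (cf.\ \cite{Pridham,Zhu}), but our proofs use only the recursive definition.

\begin{lemma}\label{lem:basic}
The following hold, and remain true if all submersions are required to be of finite type.
\begin{enumerate}[(a)]
\item An $n$-submersion is an $(n+1)$-submersion. The $n$-submersions are stable under base change and composition.
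\item Let $n\ge0$ and let $T$ be a domain. Then $\cY\to T$ is an $n$-submersion if each point of $\cY$ lifts along some $(n-1)$-submersion $\cY'\to\cY$ for which $\cY'\to T$ is an $n$-submersion.
\item A morphism is an $n$-submersion if its base change along some effective epimorphism is one.
\item A submersion to a domain has a local section through each point.
\item An $n$-submersion is $n$-truncated.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements about level $-1$ are immediate, and we use induction on $n$.

(a) Only composition needs comment. Given $\cY'\to\cY\to T$ and a point of $\cY'$, choose a chart $U\to\cY$ at its image, and then a chart $U'\to\cY'_U$ over $U$. The set $U'$ is open in some $T\times E\times E'$, and $U'\to\cY'_U\to\cY'$ is a composite of $(n-1)$-submersions.

(b) By (a), charts of $\cY'$ are charts of $\cY$, and charts pull back to charts.

(c) A morphism from a domain lifts locally along the epimorphism. Now apply (b).

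(d) Use a constant section of a chart.

(e) By (d), the charts of $\cY_T$ form an effective epimorphic family. For two charts $U,U'$, the map $U\times_{\cY_T}U'\to U$ is $(n-1)$-truncated. By (T2), so is $U\times_{\cY_T}U'\to U\times U'$. Hence the diagonal of $\cY_T$ is $(n-1)$-truncated.
\end{proof}

By (b), being an $n$-submersion can be checked on an open cover of the source when $n\ge0$.

\begin{setup}[Weil restriction]\label{weil}
For $f\colon\cX\to\cS$, let $f_*\colon\bH_{/\cX}\to\bH_{/\cS}$ be the right adjoint of pullback. If $f$ is a projection $T\times\cA\to T$, we write $\Gamma_T(\cA,\cY)$ for $f_*\cY$. This is the stack of sections of $\cY$ along $\cA$; when $\cY$ lives over a larger base, we restrict it to $T\times\cA$ first. In particular $\Map(\cA,\cY)=\Gamma_*(\cA,\cA\times\cY)$.

Let $p\colon\cY\to\cZ$ be a morphism over $\cX$. A morphism $T\to f_*\cZ$ consists of a morphism $T\to\cS$ and a morphism $\cX_T\to\cZ$ over $\cX$. By (T1), the corresponding base change of $f_*p$ is
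\begin{equation}\label{eq:bc}
(f_T)_*(\cX_T\times_\cZ\cY)\longrightarrow T .
\end{equation}
So, to prove that $f_*$ and its base changes preserve $n$-submersions, it is enough to treat $n$-submersions with codomain $\cX_T$, for domains $T\to\cS$. The same applies to submersions of finite type.
\end{setup}

\begin{definition}\label{def:sep}
A differentiable $0$-stack is \emph{separated} if it is a Hausdorff manifold. For $m\ge1$, a differentiable $m$-stack $\cX$ is \emph{separated} if there are a finite-dimensional Hausdorff manifold $U$ and an $(m-1)$-submersion of finite type $U\to\cX$, surjective on points, such that
\begin{enumerate}
\item the $(m-1)$-stack $\cR=U\times_\cX U$ is separated, and
\item the map $|\cR|\to U\times U$ is proper.
\end{enumerate}
We call $\cX$ \emph{compact} if $|\cX|$ is compact.
\end{definition}

\section{Extension operators on regions}\label{sec:whitney}

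Here we introduce the closed pieces of the source and show that restriction between them is a submersion, as long as the target is linear. In this section and the next, $\cX$ is a separated differentiable $1$-stack.

\begin{setup}[Slices]
By the linearisation theorem for proper Lie groupoids \cite{Zung,CS}, each $x\in|\cX|$ has arbitrarily small open neighbourhoods of the form $[S/G]$. Here $G$ is the compact isotropy group of $x$, the set $S$ is an invariant open neighbourhood of $0$ in a finite-dimensional representation, and $0$ maps to $x$. We call these neighbourhoods \emph{slices} at $x$. The space $|\cX|$ is Hausdorff, so invariant bump functions on slices extend by zero to morphisms $\cX\to\R$.
\end{setup}

\begin{definition}
A \emph{region} is a subobject $\cA=\{\rho_1\ge0,\dots,\rho_l\ge0\}$ of $\cX$, where $l\ge0$ and $\rho_i\colon\cX\to\R$, with two properties. The subset $|\cA|\subset|\cX|$ is compact. At each point of $\cA$, the differentials of those $\rho_i$ which vanish there are linearly independent (on one, hence on any, atlas).
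\end{definition}

For a slice we have $\cA\cap[S/G]=[A_S/G]$, where $A_S\subset S$ is an invariant submanifold with corners. For small slices at points of $\cA$, the manifold $A_S$ is diffeomorphic to a domain.

\begin{lemma}\label{lem:open}
If $\cA$ is a region, $T$ a domain and $\cU\subset T\times\cA$ an open substack, then $\Gamma_T(\cA,\cU)\to T$ is an open embedding.
\end{lemma}

\begin{proof}
This morphism is the inclusion of the set of all $t$ with $\{t\}\times|\cA|\subset|\cU|$. The preimage of $\cU$ in each $T\times A_S$ is open, and the maps $A_S\to|\cA|$ are open. So the set in question is open by compactness of $|\cA|$.
\end{proof}

\begin{proposition}\label{prop:cut}
Let a region $\cA$ be covered by slices $\cO_1,\dots,\cO_r$, where $r\ge1$ and $\cO_r=[S/G]$. There are regions $\cC,\cD\subset\cA$ with the following properties.
\begin{enumerate}
\item $\cC\cap\cD$ is a region and $\cA=\cC\sqcup_{\cC\cap\cD}\cD$.
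\item $\cC\subset\cO_r$ and $\cD\subset\cO_1\cup\dots\cup\cO_{r-1}$.
\item Let $V$ be a Fr\'echet space with a smooth linear $G$-action, $T$ a domain, and $\cU$ an open substack of $T\times[(A_S\times V)/G]$. Then the restriction
$\Gamma_T(\cC,\cU)\to\Gamma_T(\cC\cap\cD,\cU)$ is a $0$-submersion.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\rho\colon\cX\to\R$ with compact support in $\cO_r$ and equal to $1$ on the compact set $|\cA|\setminus\bigcup_{i<r}|\cO_i|$. By Sard's theorem there are $0<c_1<c_2<1$ which are regular values of $\rho$ on all strata of $A_S$. Put
\[
\cC=\cA\cap\{\rho\ge c_1\},\qquad \cD=\cA\cap\{\rho\le c_2\}.
\]
These and their intersection are regions, and (2) holds. The open sets $\{\rho>c_1\}$ and $\{\rho<c_2\}$ cover $\cA$, so (1) follows from (T1).

\smallskip\noindent\textbf{The extension operator.}
Write $\cC=[C/G]$ and $\cC\cap\cD=[C'/G]$, where $C'\subset C\subset S$ are compact submanifolds with corners. The restriction $C^\infty(C,V)\to C^\infty(C',V)$ has a continuous linear right inverse. For finite-dimensional $V$ this follows from \cite[Theorem~A]{RS}. For general $V$, note that near a point with $\rho=c_2$ we may use $\rho-c_2$ as a coordinate in which $C'$ is one half of $C$. Seeley's reflection series \cite{Seeley} extends functions across this hypersurface, and its estimates hold for each seminorm of $V$. The local operators are patched by a partition of unity, as in \cite{RS}. Averaging over $G$ gives a continuous linear right inverse of
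\begin{equation}\label{eq:res}
C^\infty(C,V)^G\longrightarrow C^\infty(C',V)^G ,
\end{equation}
so this map is a projection onto a direct factor.

\smallskip\noindent\textbf{The submersion property.}
By (C1), the stack of sections of $T\times[(A_S\times V)/G]$ along $\cC$ is $T\times C^\infty(C,V)^G$. By Lemma~\ref{lem:open} and \ref{weil}, $\Gamma_T(\cC,\cU)$ is an open subset of it. The same holds for $\cC\cap\cD$. Thus the map in (3) is the product of $\mathrm{id}_T$ with \eqref{eq:res}, restricted to open subsets.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

The local-to-global argument will be used twice, so we first prove it under a local hypothesis. Let $\cP$ denote either the class of all submersions or the class of submersions of finite type.

\begin{definition}\label{def:lin}
We say that $\cX$ \emph{has linear charts for $\cP$} if the following holds for all $n\ge0$. Let $\cA$ be a region, $T$ a domain, and $\cY\to T\times\cA$ an $n$-submersion in $\cP$. Let $\sigma$ be a section over $\{t\}\times\cA$, and let $x\in|\cA|$. Then there are a slice $[S/G]$ at $x$, a Fr\'echet space $V$ with smooth linear $G$-action, an open substack $\cU\subset T\times[(A_S\times V)/G]$, and an $(n-1)$-submersion $\cU\to\cY$ in $\cP$ over $T\times\cA$, such that $\sigma$ lifts to $\cU$ over $\{t\}\times[A_S/G]$.
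\end{definition}

\subsection*{Patching linear charts}

\begin{proposition}\label{prop:patch}
Suppose that $\cX$ has linear charts for $\cP$. Then for every region $\cA$, every domain $T$ and every $n$-submersion $\cY\to T\times\cA$ in $\cP$, the morphism $\Gamma_T(\cA,\cY)\to T$ is an $n$-submersion.
\end{proposition}

\begin{proof}
We argue by induction on $n$, for all regions and domains at once. The case $n=-1$ is Lemma~\ref{lem:open}. Let $n\ge0$, and drop $T$ from the notation $\Gamma_T$. Fix a point $\sigma$ of $\Gamma(\cA,\cY)$. Finitely many slices $\cO_i$ as in Definition~\ref{def:lin} cover $\cA$; let $\cU_i\to\cY$ be the associated morphisms.

\smallskip\noindent\textbf{Claim.}
If a region $\cA'\subset\cA$ is covered by $\cO_1,\dots,\cO_r$, then $\sigma|_{\cA'}$ lifts to an $n$-chart of $\Gamma(\cA',\cY)$.

The case $\cA'=\cA$ of the claim proves the proposition, by Lemma~\ref{lem:basic}(b).

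\smallskip\noindent\textbf{Proof of the claim.}
If $r=0$, then $\cA'$ is empty and $\Gamma(\cA',\cY)=T$. Otherwise cut $\cA'$ into $\cC$ and $\cD$ by Proposition~\ref{prop:cut}, so that
\[
\Gamma(\cA',\cY)=\Gamma(\cD,\cY)\times_{\Gamma(\cC\cap\cD,\cY)}\Gamma(\cC,\cY).
\]
By induction on $r$, the point $\sigma|_\cD$ lifts to an $n$-chart $P\to\Gamma(\cD,\cY)$. Set
\[
P'=P\times_{\Gamma(\cC\cap\cD,\cY)}\Gamma(\cC,\cU_r).
\]
By induction on $n$ and \ref{weil}, the morphisms
\[
\Gamma(\cC,\cU_r)\to\Gamma(\cC,\cY),\qquad
\Gamma(\cC\cap\cD,\cU_r)\to\Gamma(\cC\cap\cD,\cY)
\]
are $(n-1)$-submersions. The first of them shows that $P'\to\Gamma(\cA',\cY)$ is a composite of base changes of two $(n-1)$-submersions. The point $\sigma|_{\cA'}$ lifts to $P'$.

On the other hand, $P'\to P$ is a base change of the composite
\[
\Gamma(\cC,\cU_r)\longrightarrow\Gamma(\cC\cap\cD,\cU_r)\longrightarrow\Gamma(\cC\cap\cD,\cY).
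\]
The left arrow is a $0$-submersion by Proposition~\ref{prop:cut}(3), and the right arrow is an $(n-1)$-submersion. Hence $P'\to P\to T$ is an $n$-submersion. An $n$-chart of $P'$ at the lifted point is the chart we need.
\end{proof}

Theorem~A is the case $T=*$ of the next statement, since a compact manifold with boundary is a region in its double.

\begin{theorem}[Theorem A]\label{thm:A}
Let $M$ be a region in a finite-dimensional Hausdorff manifold, and $T$ a domain. For every $n$-submersion $\cY\to T\times M$, the morphism $\Gamma_T(M,\cY)\to T$ is an $n$-submersion.
\end{theorem}

\begin{proof}
We check that a manifold has linear charts for all submersions. Here $G$ is trivial. Take for $\cU$ an $n$-chart over $T\times A_S$ at the point $\sigma(x)$. By Lemma~\ref{lem:basic}(d), $\sigma$ lifts to $\cU$ once $S$ is small enough. Now apply Proposition~\ref{prop:patch}.
\end{proof}

\subsection*{Thickening a section}

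As a first application we find a single finite-dimensional chart along a whole compact section. It is an analogue of Gromov's dominating sprays \cite{Gromov}.

\begin{lemma}\label{lem:thick}
Let $O$ be a domain, $o\in O$, and $K$ a closed manifold. Let $\cY\to O\times K$ be an $n$-submersion of finite type, $n\ge0$, with a section $\sigma$ over $\{o\}\times K$. Then there are a finite-rank vector bundle $N\to K$, an open neighbourhood $W\subset O\times N$ of $\{o\}\times0_K$, and an $(n-1)$-submersion of finite type $\theta\colon W\to\cY$ over $O\times K$ which restricts to $\sigma$ on $\{o\}\times 0_K$. If $n\ge1$, then $N$ can be taken trivial.
\end{lemma}

\begin{proof}
Assume first that $n\ge1$. By Theorem~\ref{thm:A}, $\sigma$ lifts to a point $(o,0)$ of a chart $P\subset O\times E$ of $\Gamma_O(K,\cY)$. Let $\ev\colon P\times K\to\cY$ be the adjoint morphism.

\smallskip\noindent\textbf{Domination at one point.}
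Fix $k\in K$, a coordinate neighbourhood $K_1$ of $k$, and a finite type $n$-chart $q\colon U\to\cY$ at $\sigma(k)$, with $U\subset O\times K_1\times\R^b$. After shrinking $K_1$ and translating, we may assume $\sigma(k')\simeq q(o,k',0)$ on $K_1$. Let $\chi$ be a bump function with compact support in $K_1$ and $\chi(k)=1$.

For small $w\in\R^b$, glue $k'\mapsto q(o,k',\chi(k')w)$ to the section $\sigma$ on the complement of the support of $\chi$. This defines a morphism from a neighbourhood of $0\in\R^b$ to $\Gamma_O(K,\cY)$ which sends $0$ to $\sigma$. Lift it near $0$ to a map $w\mapsto(o,\alpha(w))\in P$ with $\alpha(0)=0$. Then $\ev(o,\alpha(w),k)\simeq q(o,k,w)$. We have thus obtained a morphism from a neighbourhood of $0$ to
\[
\cQ=(P\times K_1)\times_\cY U .
\]
The morphism $\cQ\to P\times K_1$ is a submersion of finite type. Choose a chart $Q\subset P\times K_1\times\R^{c_k}$ in which the image of $0$ lifts to $(o,0,k,0)$, and lift our morphism to $w\mapsto(o,\alpha(w),k,\gamma(w))\in Q$ with $\gamma(0)=0$. Let $\mu\colon Q\to\R^b$ be the fibre coordinate of the projection $Q\to U$. Then
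\[
\mu(o,\alpha(w),k,\gamma(w))=w .
\]
Put $E_k=d\alpha(0)(\R^b)$. The derivative of $\mu$ along $E_k\times\R^{c_k}$ is onto at $(o,0,k,0)$. Hence it is onto at $(o,0,k',0)$ for all $k'$ in a neighbourhood $K(k)$ of $k$.

\smallskip\noindent\textbf{Domination along $K$.}
Cover $K$ by finitely many $K(k)$. Let $E'$ be the sum of the corresponding $E_k$, and let $c$ be the largest $c_k$. Set $N=K\times E'\times\R^c$ and
\[
\theta(a,k',v,y)=\ev(a,v,k')\qquad\text{for }(a,v)\in P .
\]
Near $(o,k',0,0)$ with $k'\in K(k)$, the morphism $\theta$ is equivalent to the composite of $q$ with
\[
(a,k',v,y)\mapsto\bigl(a,k',\mu(a,v,k',y_1,\dots,y_{c_k})\bigr).
\]
This map is a $0$-submersion of finite type near that point, by (C2). As $n-1\ge0$, it follows that $\theta$ is an $(n-1)$-submersion of finite type on a neighbourhood of the zero section.

\smallskip\noindent\textbf{The case $n=0$.}
Regard $\cY\to O\times K$ as a $1$-submersion. We obtain a $0$-submersion $\theta$ to the manifold $\cY$, defined on an open subset of $O\times K\times\R^a$. Let $N\subset K\times\R^a$ be a complement to the kernel of the fibre derivative of $\theta$ along the zero section. By (C2), $\theta|_{O\times N}$ is a local diffeomorphism near $\{o\}\times0_K$.

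It is also injective on some neighbourhood of this set. Otherwise there would be a sequence of pairs of distinct points with equal images, approaching $\{o\}\times0_K$. The two points of each pair lie over the same point of $O\times K$. A subsequence of pairs would therefore converge to a single point, contradicting local injectivity. So $\theta$ restricts to an open embedding.
\end{proof}

\section{Equivariant charts for higher stacks}\label{sec:bochner}

To apply Proposition~\ref{prop:patch} to sources with isotropy, we need charts which respect a compact group action. This section is devoted to the following form of Bochner's linearisation theorem.

\begin{theorem}\label{thm:bochner}
Let a compact Lie group $G$ act smoothly on a domain $O$, fixing a point $o$, and put $\cT=[O/G]$. Let $\cY\to\cT$ be an $n$-submersion of finite type, $n\ge0$, and let $y\colon BG\to\cY$ be a section over $BG=[\{o\}/G]$. Then there are a finite-dimensional representation $V$, an invariant open neighbourhood $B$ of $(o,0)$ in $O\times V$, and an $(n-1)$-submersion of finite type
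\[
\zeta\colon[B/G]\to\cY
\]
over $\cT$ which restricts to $y$ at $(o,0)$. In particular, $y$ extends to a section over an invariant neighbourhood of $o$.
\end{theorem}

For $n=0$ the classical argument applies. The manifold $\cY_O$ carries a $G$-action fixing $y$. Choose an invariant chart $U\subset O\times\R^b$ with $y=(o,0)$ and fibre coordinate $\lambda$. Let $G$ act on $V=\R^b$ by the fibre derivative at $y$. The map $\bar\lambda(u)=\int_Gh^{-1}\lambda(hu)\,dh$ is equivariant, and its fibre derivative at $y$ is the identity. By (C2), it defines an equivariant open embedding of a neighbourhood of $y$ into $O\times V$. The inverse of this embedding induces $\zeta$.

Until the end of the proof we assume $n\ge1$.

\subsection*{A semi-simplicial model along the fixed point}

\begin{setup}\label{model}
Let $O_\bullet$ be the \v Cech nerve of $O\to\cT$. We write
\[
O_k=(O\times G^{k+1})/G,
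\]
with $G$ acting diagonally on the left. Its points are denoted $[a;g]$, where $g=(g_0,\dots,g_k)$, and the face $d_i$ deletes $g_i$. Similarly $G^k=G^{k+1}/G$ has points $[g]$. We identify $O_k$ with $O\times G^k$ by $[a;g]\mapsto(g_0^{-1}a,[g])$.

Put $Y_\bullet=\cY\times_\cT O_\bullet$. The section $y$ gives a morphism $G^\bullet\to Y_\bullet$ in $\bH_{/\cY}$. We will factor it through a semi-simplicial object $Z_\bullet$. For a subcomplex $L\subset\Delta^k$, let $Z(L)$ and $Y(L)$ be the limits in $\bH_{/\cY}$ over the simplices of $L$, and set
\[
Z^k(L)=Z(L)\times_{Y(L)}Y_k,\qquad M_k=Z^k(\partial\Delta^k),\qquad H_k=Z^k(\Lambda^k_0).
\]
Here $M_0=Y_0$, and by convention $H_0=O$. Attaching an $l$-simplex to $L$ along its boundary changes $Z^k(L)$ by a base change of $Z_l\to M_l$. Attaching it along its horn $\Lambda^l_0$, with $l\ge1$, changes $Z^k(L)$ by a base change of $Z_l\to H_l$.
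\end{setup}

\begin{lemma}\label{lem:model}
There is a factorisation $G^\bullet\xrightarrow{\sigma}Z_\bullet\to Y_\bullet$ of semi-simplicial objects in $\bH_{/\cY}$, and there are finite-rank vector bundles $N_k\to G^k$ with $N_k=0$ for $k>n$, such that:
\begin{enumerate}
\item $Z_k\to M_k$ is a submersion of finite type and of level $\max(n-k-1,-1)$.
\item $Z_k$ is an open neighbourhood of $\{o\}\times0$ in $O\times\bigoplus_{0\in I\subset[k]}N_I$. Here $N_I$ is the pullback of $N_{|I|-1}$ along the face map $G^k\to G^{|I|-1}$ given by $I$, and $\sigma_k$ is the zero section over $o$.
\item If $\nu\colon Z_l\to N_l$ denotes the coordinate indexed by $[l]$, then the $N_I$-coordinate of $z\in Z_k$ is the value of $\nu$ on the face $I$ of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (T4) it suffices, at stage $k$, to factor the morphism $G^k\to M_k$. For $k\ge1$, the horn $\Lambda^k_0$ is built from the vertex $0$ by attaching the larger proper faces $I\ni0$, in order of dimension, along their $0$-horns. We have $Z^k(\{0\})=Z_0\times_OO_k$. By induction, $H_k$ is therefore an open neighbourhood of $\{o\}\times0$ in $O\times\bigoplus_{0\in I\subsetneq[k]}N_I$.

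The boundary $\partial\Delta^k$ arises from the horn by attaching one $(k-1)$-simplex along its boundary. So $M_k\to H_k$ is a submersion of finite type and of level $\max(n-k,-1)$. This also holds for $k=0$.

If $k>n$, then $M_k$ is open in $H_k$, and we put $Z_k=M_k$. If $k\le n$, we may assume inductively that $N_l$ is trivial for $l<k$. Then $H_k$ contains a neighbourhood of the zero section of the form $O'\times G^k$, with $O'$ a domain. Apply Lemma~\ref{lem:thick} to $M_k$ over $O'\times G^k$ and the section $G^k\to M_k$. It provides $N_k$ and $Z_k\to M_k$, and $N_k$ is trivial if $k<n$.
\end{proof}

\subsection*{Cocycles and retractions}

\begin{setup}\label{cocycles}
Let $F$ be the Fr\'echet space of tuples $\xi=(\xi_0,\dots,\xi_n)$ of smooth maps $\xi_k\colon G^{k+1}\to N_k$ covering $g\mapsto[g]$. The group $G$ acts continuously and linearly on $F$ by $(u\xi)(g)=\xi(u^{-1}g)$. Embed each $N_k$ in a trivial bundle, and let $\|\cdot\|_0$ be the resulting supremum norm, which is $G$-invariant.

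Let $a$ be near $o$, let $\|\xi\|_0$ be small, and let $k\le n+2$. Define
\[
z_k(a,\xi;g)\in Z_k
\]
to be the point over $[a;g]$ whose $N_I$-coordinate is $\xi(g_I)$, for all $I\ni0$ with $|I|\le n+1$. Then $z_k(ua,u\xi;ug)=z_k(a,\xi;g)$. By Lemma~\ref{lem:model}(3),
\begin{equation}\label{eq:faces}
d_iz_k(a,\xi;g)=z_{k-1}(a,\xi;d_ig)
\end{equation}
for $1\le i\le k$. We call $\xi$ a \emph{cocycle at $a$} if \eqref{eq:faces} also holds for $i=0$ and all $1\le k\le n+1$. For $h\in G$, define $r^h_a\xi\in F$ by coning off with apex $h$:
\begin{equation}\label{eq:r}
(r^h_a\xi)_k(g)=\nu\bigl(d_0z_{k+1}(a,\xi;h,g)\bigr),\qquad 0\le k\le n .
\end{equation}
\end{setup}

\begin{lemma}\label{lem:retr}
Wherever the expressions are defined, $r_a^h\xi$ is a cocycle at $a$, and $r_a^h$ fixes all cocycles at $a$. Moreover $r^h_o(0)=0$ and $r^{uh}_{ua}(u\xi)=u\,r^h_a\xi$.
\end{lemma}

\begin{proof}
Put $x_k(g)=d_0z_{k+1}(a,\xi;h,g)$ for $k\le n+1$. For $k\ge1$ and $0\le i\le k$, the identity $d_id_0=d_0d_{i+1}$ and \eqref{eq:faces} give $d_ix_k(g)=x_{k-1}(d_ig)$. So the $N_I$-coordinate of $x_k(g)$ is $(r^h_a\xi)(g_I)$. In other words $x_k(g)=z_k(a,r^h_a\xi;g)$, and $r^h_a\xi$ is a cocycle.

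If $\xi$ is a cocycle, then $x_k(g)=z_k(a,\xi;g)$ for $k\le n$, whence $r_a^h\xi=\xi$. Since $\sigma$ is semi-simplicial, $0$ is a cocycle at $o$. The last formula follows from the invariance of $z_k$.
\end{proof}

\subsection*{Interlude: Averaging the retractions}

We now have a compact family of retractions onto one and the same set. Their average
\[
R_a\xi=\int_Gr^h_a\xi\,dh
\]
is equivariant, but need not be a retraction. Iteration repairs this.

\begin{proposition}\label{prop:avg}
On an invariant open neighbourhood $\Omega$ of $(o,0)$ in $O\times F$, the iterates $R_a^j\xi$ converge to a smooth equivariant map $R^\infty\colon\Omega\to F$. Each $R^\infty(a,\xi)$ is a cocycle at $a$, and $R^\infty(o,0)=0$. The derivative of $R^\infty(o,\cdot)$ at $0$ is $\Pi=\int_G\Pi^h\,dh$, where $\Pi^h=dr^h_o(0)$. It satisfies $\Pi\,\Pi^h=\Pi^h$ for all $h$.
\end{proposition}

\begin{proof}
By \eqref{eq:r}, the components of $r^h_a$ have the form
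\begin{equation}\label{eq:pointwise}
(r^h_a\xi)(g)=\varphi\bigl(a,h,g,(\xi(h,g_J))_J\bigr),
\end{equation}
where $J$ runs through finitely many sets of indices and $\varphi$ is smooth. We extend $\varphi$ to the ambient trivial bundles by orthogonal projection. Choose $0<\eps\le1$ and an invariant open neighbourhood $O_1$ of $o$ such that everything in \ref{cocycles} is defined for $a\in O_1$ and $\|\xi\|_0\le2\eps$. By compactness we may also assume that the second derivative of $\varphi$ in its last argument is bounded there.

\smallskip\noindent\textbf{Uniform convergence.}
Put $\delta_a(\xi)=\sup_h\|r^h_a\xi-\xi\|_0$, and suppose $\|\xi\|_0+\delta_a(\xi)<\eps$. Write $\eta=R_a\xi$ and $v^h=r^h_a\xi-\eta$. Then
\[
\|\eta-\xi\|_0\le\delta_a(\xi),\qquad \|v^h\|_0\le2\delta_a(\xi),\qquad \int_G v^h\,dh=0 .
\]
By Lemma~\ref{lem:retr} we have $r^u_a(\eta+v^h)=\eta+v^h$ for all $u,h\in G$. Expand the left side about $\eta$ and integrate over $h$. The linear term drops out, leaving
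\begin{equation}\label{eq:taylor}
r^u_a\eta-\eta=-\int_G\int_0^1(1-\tau)\,d^2r^u_a(\eta+\tau v^h)(v^h,v^h)\,d\tau\,dh .
\end{equation}
Thus $\delta_a(R_a\xi)\le C_0\,\delta_a(\xi)^2$ for a constant $C_0>0$. Define $\Omega\subset O_1\times F$ by the inequalities
\[
\|\xi\|_0<\eps/2,\qquad \delta_a(\xi)<\min\{\eps/4,\,1/(2C_0)\}.
\]
For $(a,\xi)\in\Omega$, induction shows that $\xi^{(j)}=R_a^j\xi$ satisfies
\[
\delta_a(\xi^{(j)})\le2^{-j}\delta_a(\xi),\qquad \|\xi^{(j)}\|_0+\delta_a(\xi^{(j)})<\eps .
\]

\smallskip\noindent\textbf{Convergence of derivatives.}
Let $(a,\xi)$ now depend smoothly on a parameter in a compact cube, with values in $\Omega$. Fix $s\ge1$, and let $\|\cdot\|_s$ be the $C^s$-norm jointly in the parameter and in $g$. Put
\[
\Delta_j=\sup_h\|r^h_a\xi^{(j)}-\xi^{(j)}\|_s,\qquad L_j=1+\|\xi^{(j)}\|_s+\Delta_j .
\]
Then $\|\xi^{(j+1)}-\xi^{(j)}\|_s\le\Delta_j$. In \eqref{eq:taylor} for $\xi^{(j)}$ we have
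\[
\|v^h\|_0\le2^{1-j},\qquad\|v^h\|_s\le2\Delta_j,\qquad\|\eta+\tau v^h\|_s\le L_j .
\]
By \eqref{eq:pointwise}, the integrand is a smooth function of the values of $\eta+\tau v^h$, multiplied by two values of $v^h$. So (C3) gives
\[
\Delta_{j+1}\le C\,2^{-j}L_j,\qquad\text{and hence}\qquad L_{j+1}\le(1+C\,2^{-j})L_j,
\]
with $C$ independent of $j$. The $L_j$ are therefore bounded and $\Delta_j=O(2^{-j})$. It follows that $\xi^{(j)}$ converges in the $C^s$-norm. The bounds depend only on $L_0$ and on finitely many derivatives of $\varphi$ along the cube. They are thus uniform for compact families of cubes.

\smallskip\noindent\textbf{Smoothness of the limit.}
The domain $\Omega$ is open in a cone $\Lambda=F'\times[0,\infty)^m$ which spans the ambient space. Apply the previous step to the cubes $t\mapsto b+\sum_it_iw_i$ with small $t_i\ge0$, where $(b,w_1,\dots,w_l)$ runs through a compact subset of $\Omega\times\Lambda^l$. By multilinearity, all differentials of the smooth maps $(a,\xi)\mapsto R_a^j\xi$ converge in $F$ uniformly on compact sets. Since $\Omega$ is metrisable, their limits are continuous. So $R^\infty$ is smooth, and these limits are its differentials.

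Equivariance passes to the limit. We have $\delta_a(R^\infty(a,\xi))=0$, so $R^\infty(a,\xi)$ is a cocycle. Finally, differentiating $r_o^ur_o^h=r_o^h$ at $0$ gives $\Pi^u\Pi^h=\Pi^h$. Hence $\Pi\,\Pi^h=\Pi^h$ and $\Pi^2=\Pi$, and every $R_o^j$ with $j\ge1$ has derivative $\Pi$ at $0$.
\end{proof}

\subsection*{Construction of the chart}

\begin{proof}[Proof of Theorem~\ref{thm:bochner} for $n\ge1$]
\textbf{The representation.}
Define $\ell\colon F\to N_0$ by $\ell(\xi)=\xi_0(1)$. The map $\ell\,\Pi^1$ is the derivative at $0$ of $\xi\mapsto\nu(d_0z_1(o,\xi;1,1))$. The coordinates $\xi_0(1)$ and $\xi_1(1,1)$ of $z_1(o,\xi;1,1)$ are arbitrary. Moreover, the composite
\[
Z_1\to M_1\to Z^1(\{1\})=O_1\times_{d_0,O}Z_0
\]
is a submersion by Lemma~\ref{lem:model}(1) and \ref{model}; here $O_1$ is again the space of $1$-simplices. This composite has local sections through each point, so $\ell\,\Pi^1$ is onto. As $\ell\,\Pi\,\Pi^1=\ell\,\Pi^1$, the map $\ell\,\Pi$ is onto as well.

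By the Peter--Weyl theorem, the $G$-finite vectors are dense in $F$. Hence there is a finite-dimensional invariant subspace $V\subset F$ with $\ell\,\Pi(V)=N_0$.

\smallskip\noindent\textbf{The morphism.}
Let $B=\Omega\cap(O\times V)$, and let $B_k=(B\times G^{k+1})/G$ be the \v Cech nerve of $B\to[B/G]$. For $k\le n+1$ set
\[
\zeta_k\colon B_k\to Z_k,\qquad\zeta_k[a,v;g]=z_k\bigl(a,R^\infty(a,v);g\bigr).
\]
By Proposition~\ref{prop:avg}, these maps are well defined and smooth, and they commute with all faces. They lie over $O_k$ and restrict to $\sigma_k$ at $(o,0)$. Compose them with the augmentation $Z_\bullet\to\cY$. Since $\cY$ is $n$-truncated over $\cT$, (T5) yields a morphism $\zeta\colon[B/G]\to\cY$ over $\cT$ which restricts to $y$.

\smallskip\noindent\textbf{The submersion property.}
The base change of $\zeta$ along $O\to\cT$ is the composite of $\zeta_0\colon B\to Z_0$ with the finite type $(n-1)$-submersion $Z_0\to Y_0$. The fibre derivative of $\zeta_0$ at $(o,0)$ is $\ell\,\Pi|_V$, which is onto. By (C2), $\zeta_0$ becomes a $0$-submersion of finite type after we shrink $B$ to a smaller invariant neighbourhood. Lemma~\ref{lem:basic}(a) and (c) complete the proof. The local section in the last assertion of the theorem is the restriction of $\zeta$ to $v=0$.
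\end{proof}

\begin{corollary}\label{cor:one}
Let $\cX$ be a compact separated differentiable $1$-stack, $T$ a domain, and $\cY\to T\times\cX$ an $n$-submersion of finite type. Then $\Gamma_T(\cX,\cY)\to T$ is an $n$-submersion. If $\cX=BG$, it is of finite type.
\end{corollary}

\begin{proof}
We verify Definition~\ref{def:lin} for submersions of finite type. Take a small slice at $x$. Apply Theorem~\ref{thm:bochner} with $O=T\times A_S$, $o=(t,0)$ and $y=\sigma|_{BG}$, and put $\cU=[B/G]$. The pullback $\sigma^*\cU\to[A_S/G]$ is a submersion of finite type with a section over $BG$. By the last assertion of the theorem, it has a section once $S$ is small enough. This section is the required lift of $\sigma$, so Proposition~\ref{prop:patch} applies.

If $\cX=BG$, the manifolds $C$ and $C'$ in \eqref{eq:res} have at most one point. All Fr\'echet spaces in the proof of Proposition~\ref{prop:patch} are then finite-dimensional, and the same induction produces charts of finite type.
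\end{proof}

\section{Higher isotropy and the proof of Theorem B}\label{sec:B}

It remains to pass from a separated $m$-stack to its $1$-truncation. We show that Weil restriction along this passage never leaves finite dimensions.

\begin{definition}
A morphism $f\colon\cX\to\cS$ is \emph{admissible} if, for every domain $T\to\cS$ and every $n\ge-1$, the functor $(f_T)_*$ sends finite type $n$-submersions $\cY\to\cX_T$ to finite type $n$-submersions over $T$.
\end{definition}

By \ref{weil}, all base changes of $f_*$ then preserve finite type $n$-submersions between arbitrary objects. So admissible morphisms are stable under base change and composition. By Lemma~\ref{lem:basic}(c), admissibility can be checked after base change along an effective epimorphism. By Corollary~\ref{cor:one}, $BG\to*$ is admissible for every compact Lie group $G$.

The next lemma lowers the truncation level of a stack by Weil restriction of a chart. A related device is used in \cite{Pridham} to construct simplicial resolutions.

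\begin{lemma}\label{lem:deloop}
A $1$-connected morphism $\pi\colon\cX\to\cS$ with an admissible section $e$ is admissible.
\end{lemma}

\begin{proof}
We may assume that $\cS=T$ is a domain. By (T3), $e$ is an effective epimorphism, and $\pi^*$ is an equivalence on $0$-truncated objects. On such objects we therefore have $\pi_*\simeq e^*$. This settles the levels $n\le0$.

Let $n\ge1$ and argue by induction. Let $\cY\to\cX$ be a finite type $n$-submersion. A point of $\pi_*\cY$ over $t\in T$ is a section $\sigma\colon\cX_t\to\cY$. We construct finite type $(n-1)$-submersions
\[
\cY_0\to\cY_1\to\dots\to\cY_n=\cY
\]
such that $\cY_k\to\cX$ is $k$-truncated and $\sigma$ lifts to $\cY_0$.

Suppose that $\cY_k$ and a lift $\sigma_k$ are given, with $k\ge1$. Since $e^*\cX_t=*$, the lift determines a point of $e^*\cY_k$. Choose a finite type $n$-chart $U\to e^*\cY_k$ at this point. It is $(k-1)$-truncated by (T2). Put
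\[
\cY_{k-1}=\cY_k\times_{e_*e^*\cY_k}e_*U .
\]
As $e$ is admissible, $\cY_{k-1}\to\cY_k$ is a finite type $(n-1)$-submersion. It is $(k-1)$-truncated by (T1), and $\sigma_k$ lifts to $\cY_{k-1}$ by adjunction. The counit gives a morphism $e^*\cY_{k-1}\to U$ over $e^*\cY_k$, which is $(k-1)$-truncated by (T2). Since $U$ is $0$-truncated, $e^*\cY_{k-1}$ is $(k-1)$-truncated. Hence so is $\cY_{k-1}\to\cX$.

Now $\pi_*\cY_0\simeq e^*\cY_0\to T$ is a finite type $n$-submersion. By induction on $n$, the morphism $\pi_*\cY_0\to\pi_*\cY$ is a finite type $(n-1)$-submersion, and $\sigma$ lifts along it. We conclude by Lemma~\ref{lem:basic}(b).
\end{proof}

\begin{proposition}\label{prop:structure}
Let $\cX$ be a separated differentiable $m$-stack, and put $\bar\cX=\tau_{\le1}\cX$.
\begin{enumerate}
\item $\bar\cX$ is a separated differentiable $1$-stack, and $|\cX|\to|\bar\cX|$ is a homeomorphism.
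\item The morphism $\pi\colon\cX\to\bar\cX$ is admissible.
\item For $k\ge2$, the pullback of the homotopy sheaf $\pi_k(\cX)$ to any domain is locally the product with a compact abelian Lie group.
\end{enumerate}
\end{proposition}

\begin{proof}
Truncation does not change the set of classes of points, and morphisms from domains lift locally along it. So it does not change $|\cX|$. The remaining claims are trivial for $m\le1$. Let $m\ge2$, take $U$ and $\cR$ as in Definition~\ref{def:sep}, and assume the proposition for $\cR$.

\smallskip\noindent\textbf{The isotropy of $\bar\cR$ is locally constant.}
Let $s\colon\cR\to U$ be the first projection, and let $r$ be a point of $\cR$ over $(u,u')$. The point $r$ identifies the fibre of $\cR\to U\times U$ with the loop stack $\Omega_u\cX$. Hence the isotropy group of $\bar\cR$ at $r$ is isomorphic to $\pi_2(\cX,u)$ as a sheaf of groups. Its isomorphism class as a Lie group therefore depends only on $s(r)$.

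Take a slice $[S/K]$ of $\bar\cR$ at $r$. The map $s$ factors through $\bar\cR$ and has local sections through $r$. So it induces a $K$-invariant map $S\to U$ which is a submersion at $0$. After shrinking, $S\cong U'\times S'$ equivariantly, where $U'\subset U$ is open, $S'$ is a ball in a representation of $K$, and $s$ is the first projection. The stabiliser of any point of $\{u\}\times S'$ is a closed subgroup of $K$ isomorphic to $K$. It has the same dimension and number of components as $K$, so it equals $K$. Thus $K$ acts trivially, and $[S/K]=S\times BK$.

\smallskip\noindent\textbf{Proof of (1).}
It follows that $R_0=\tau_{\le0}\cR$ is a manifold with the sets $S$ as charts, and that $s\colon R_0\to U$ is a submersion. Its underlying space is $|\cR|=|\bar\cR|$, so it is Hausdorff and proper over $U\times U$. The diagonal of $\pi$ is $0$-connected. Hence $\cR\to U\times_{\bar\cX}U$ is $0$-connected, and since its target is $0$-truncated, $U\times_{\bar\cX}U=R_0$. So $\bar\cX$ is presented by the proper Lie groupoid $R_0\rightrightarrows U$.

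\smallskip\noindent\textbf{Proof of (2).}
The morphism $\cR\to\bar\cR$ is admissible by induction, and $\bar\cR\to R_0$ is locally a base change of $BK\to*$. So $\cR\to R_0$ is admissible. It suffices to treat the $1$-connected morphism $\pi_U\colon\cX\times_{\bar\cX}U\to U$. This has a tautological section $e$, which is an effective epimorphism. The base change of $e$ along itself is $\cR\times_{R_0}U\to U$, where $U\to R_0$ is the unit. Hence $e$ is admissible, and Lemma~\ref{lem:deloop} applies.

\smallskip\noindent\textbf{Proof of (3).}
The pullback of $\pi_k(\cX)$ to $U$ is the pullback of $\pi_{k-1}(\cR)$ along the diagonal $U\to\cR$. For $k\ge3$ we use induction. For $k=2$ we use the local form $S\times BK$, noting that $K$ is abelian because it is a second homotopy group.
\end{proof}

\begin{theorem}[Theorem B]\label{thm:B}
Let $\cX$ be a compact separated differentiable $m$-stack. Every finite type $n$-submersion $\cY\to\cZ$ induces an $n$-submersion $\Map(\cX,\cY)\to\Map(\cX,\cZ)$. In particular, $\Map(\cX,\cY)$ is a Fr\'echet $n$-stack whenever $\cY$ is a differentiable $n$-stack.
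\end{theorem}

\begin{proof}
By \eqref{eq:bc}, it suffices to show that $\Gamma_T(\cX,\cY')\to T$ is an $n$-submersion for each finite type $n$-submersion $\cY'\to T\times\cX$. We have
\[
\Gamma_T(\cX,\cY')=\Gamma_T\bigl(\bar\cX,(\mathrm{id}_T\times\pi)_*\cY'\bigr).
\]
By Proposition~\ref{prop:structure}, $\bar\cX$ is a compact separated $1$-stack, and $(\mathrm{id}_T\times\pi)_*\cY'$ is a finite type $n$-submersion over $T\times\bar\cX$. So Corollary~\ref{cor:one} applies. For the last assertion take $\cZ=*$.
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $f\colon T\times\cX\to T\times\cX$ be a morphism over a domain $T$ such that $f_{t_0}$ is an equivalence. We must show that $f$ is an equivalence over a neighbourhood of $t_0$. We may assume that $f_{t_0}$ is the identity. Let $\bar f$ be the induced endomorphism of $T\times\bar\cX$.

\smallskip\noindent\textbf{$\bar f$ is locally an open embedding.}
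Fix a slice $[S/G]$ at $x\in|\bar\cX|$. Near $(t_0,x)$, the second component of $\bar f$ is a morphism $[(T'\times S')/G]\to[S/G]$. Its source has two morphisms to $BG$, namely its own and the one through $[S/G]$. The equivalences between them form a finite type $0$-submersion, which has a section over $(t_0,x)$. By Theorem~\ref{thm:bochner} this section extends to a neighbourhood. So, after shrinking, $\bar f$ is induced by an equivariant map $\phi\colon T'\times S'\to S$.

Since $\bar f_{t_0}$ is the identity, $\phi(t_0,v)=\gamma(v)v$ for a smooth map $\gamma\colon S'\to G$. The derivative of this map at $0$ is $\gamma(0)$, which is invertible. By (C2), $\bar f$ is an open embedding near $(t_0,x)$.

\smallskip\noindent\textbf{$\bar f$ is an equivalence.}
Choose a finite open cover $(\cO_i)$ of $\bar\cX$, and shrink $T$ so that $\bar f$ is an open embedding on each $T\times\cO_i$. The set $|\bar\cX|^2\setminus\bigcup_i|\cO_i|^2$ is compact, and $\bar f_{t_0}$ separates every pair in it. Hence so does $\bar f_t$ for $t$ near $t_0$. After shrinking $T$, the morphism $\bar f$ is therefore injective on points, and so it is an open embedding. Its image contains $\{t_0\}\times\bar\cX$. By Lemma~\ref{lem:open}, it is an equivalence over a neighbourhood of $t_0$.

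\smallskip\noindent\textbf{Higher homotopy sheaves.}
Let $2\le k\le m$. By Proposition~\ref{prop:structure}(3), the map induced by $f$ on $\pi_k$ is locally a smooth family of homomorphisms between compact abelian Lie groups. Such a family is locally constant, because the dual groups are discrete and finitely generated. So this map is an isomorphism over an open subset of $T\times|\cX|$ which contains $\{t_0\}\times|\cX|$. By compactness, it is an isomorphism over a neighbourhood of $t_0$. Now (T3) shows that $f$ is an equivalence there.

Thus the group object $\Aut(\cX)$ is open in $\Map(\cX,\cX)$, which is a Fr\'echet $m$-stack by Theorem~\ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Corollary D]
The stack $B\cG$ satisfies Definition~\ref{def:sep} with $U=*$ and $\cR=\cG$. The proof of Proposition~\ref{prop:structure} shows that $\tau_{\le1}B\cG=BG$ for a compact Lie group $G$. So the composite $B\cG\to BG\to*$ is admissible. By Lemma~\ref{lem:basic}(c), $[\cY/\cG]\to B\cG$ is a finite type $n$-submersion. Its Weil restriction to the point is $\cY^{h\cG}$.
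\end{proof}

Finally, separatedness cannot be dropped from Theorem~B.

\begin{example}\label{ex:sing}
The stack $B\mathbb{Z}$ is compact but not separated. We have
\[
\Map\bigl(B\mathbb{Z},[\R^2/SO(2)]\bigr)=[I/SO(2)],\qquad I=\{(v,g):gv=v\}.
\]
If this were a Fr\'echet $n$-stack for some $n$, then so would be $I$. Take a chart $U\to I$ at $(0,1)$. Curves through this point lift to $U$ by Lemma~\ref{lem:basic}(d). So the image of the derivative of $U\to\R^2\times SO(2)$ contains the tangent spaces of both factors, and hence their sum. But a curve in $I$ through $(0,1)$ with $\dot g\ne0$ has $v=0$ nearby. This is a contradiction.
\end{example}

\appendix
\section{Essentials on calculus and higher topoi}\label{app}

We record the standard results used above, in the form in which we need them.

\subsection*{Calculus on domains}

\begin{enumerate}[(C1)]
\item Let $T$ be a domain, $C$ a compact manifold with corners and $V$ a Fr\'echet space. Smooth maps $T\times C\to V$ correspond bijectively to smooth maps $T\to C^\infty(C,V)$ \cite[Theorem~B]{AS}.

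\item Let $T$ be a domain, and let $f$ be a smooth map over $T$ from an open subset of $T\times\R^a$ to $T\times\R^b$. If the fibre derivative of $f$ at a point is bijective, then $f$ is an open embedding near that point. If it is surjective, then $f$ is a $0$-submersion of finite type near that point.

For $T$ without corners, the first statement is the inverse function theorem with parameters \cite{Glockner}. With corners, the contraction argument still gives a continuous local inverse. This inverse is smooth over the interior of $T$, and the usual formulas for its differentials extend continuously to the boundary. The second statement follows by adjoining linear coordinates.

\item On the product of a compact cube and a closed manifold, Moser's inequalities
\[
\|uv\|_s\le C_s(\|u\|_0\|v\|_s+\|u\|_s\|v\|_0),\qquad\|\psi(\cdot,u)\|_s\le C_s(1+\|u\|_s)
\]
hold for the $C^s$-norms. In the second, $u$ takes values in a fixed closed ball on which $\psi$ is smooth, and $C_s$ depends only on the $C^s$-norm of $\psi$ there. Both follow from the interpolation inequalities; see \cite[Part~II, \S2.2]{Hamilton}.
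\end{enumerate}

\subsection*{Facts on $\infty$-topoi}

Our reference is \cite{HTT}, especially \S\S5.5.6, 6.2.3 and 6.5.1. We call a morphism \emph{$k$-connected} if it is $(k+1)$-connective in the terminology used there.

\begin{enumerate}[(T1)]
\item The functor $f_*$ preserves limits and $k$-truncated morphisms, and it commutes with base change. Truncatedness can be checked after base change along an effective epimorphism. If two subobjects of an object are jointly effective epimorphic, the object is their pushout along their intersection.

\item If $g\circ f$ is $k$-truncated and $g$ is $(k+1)$-truncated, then $f$ is $k$-truncated.

\item The morphism $\cX\to\tau_{\le k}\cX$ is $k$-connected, and $\tau_{\le k}$ preserves finite products. The diagonal and all sections of a $k$-connected morphism are $(k-1)$-connected. Pullback along a $1$-connected morphism is an equivalence between the $0$-truncated objects of the two slices \cite[Lemma~7.2.1.13]{HTT}. A morphism between truncated objects is an equivalence if it induces an equivalence on $\tau_{\le1}$ and isomorphisms on all higher homotopy sheaves.

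\item To extend a semi-simplicial object from degrees $<k$ to degree $k$ is to choose a morphism to its matching object. A factorisation of a morphism of semi-simplicial objects is extended in the same way, by factoring the morphism to the relative matching object \cite[\S A.2.9]{HTT}.

\item Let $\cX$ be the realisation of a simplicial object $X_\bullet$, and let $\cY$ be $n$-truncated. Then morphisms $\cX\to\cY$ are equivalent to cocones with vertex $\cY$ on the diagram of $X_0,\dots,X_{n+1}$ and their face maps. Indeed, degeneracies may be omitted by \cite[Lemma~6.5.3.7]{HTT}, and a map from $\partial\Delta^k$ to an $n$-truncated space has a contractible space of fillers when $k\ge n+2$.
\end{enumerate}

\end{document}
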